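# A short proof of the solvability theorems for the $L^p$ Poisson–Robin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Yang and Yang related the $L^p$ Robin, Poisson–Robin and Poisson–Robin-regularity problems on bounded one-sided chord arc domains, and proved localization and extrapolation theorems for them. We derive all three of their main theorems from classical Sobolev, De Giorgi–Moser and maximal function estimates. The proof uses no Green function, elliptic measure, Varopoulos extension or good-$\lambda$ inequality, and does not quote the Poisson–Dirichlet theorem of Mourgoglou, Poggi and Tolsa. It also removes a restriction to dimension $n\ge3$.

## 1. The theorem

Let $n\ge2$ and $d=n-1$. Let $\Omega\subset\mathbb R^n$ be a bounded one-sided chord arc domain: it satisfies the corkscrew and Harnack chain conditions, and $\sigma=\mathcal H^d|_{\partial\Omega}$ is $d$-Ahlfors regular. Let $L=-\operatorname{div}A\nabla$, with $A$ real, bounded, measurable and uniformly elliptic. Let $0\le\alpha\in L^s(\sigma)$, with $d<s<\infty$ and $\int\alpha\,d\sigma>0$. We write $\|\cdot\|_p$ for the norm of $L^p(\sigma)$.

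The form
$$\mathfrak a(u,\phi)=\int_\Omega A\nabla u\cdot\nabla\phi+\int_{\partial\Omega}\alpha u\phi\,d\sigma$$
is bounded and coercive on $W=W^{1,2}(\Omega)$. For $h\in L_c^\infty(\Omega)$, vector fields $H,F\in L_c^\infty(\Omega)$ and $f\in C(\partial\Omega)$, define $u=S(h,H,f)$ and $v_F$ in $W$ by
$$\mathfrak a(u,\phi)=\int_\Omega(h\phi+H\cdot\nabla\phi)+\int_{\partial\Omega}f\phi\,d\sigma,\qquad \mathfrak a(\phi,v_F)=\int_\Omega F\cdot\nabla\phi\qquad(\phi\in W).$$
A *solution in* an open set $V\subset\mathbb R^n$ is a function $u\in W^{1,2}(V\cap\Omega)$ with $\mathfrak a(u,\phi)=0$ for all $\phi\in C_c^\infty(V)$. *Adjoint solutions* are defined with $A^T$ in place of $A$. We always write $U=|\nabla u|+|u|$.

For $y\in\Omega$ put
$$\delta(y)=\operatorname{dist}(y,\partial\Omega),\qquad Q_y=B(y,\delta(y)/4),\qquad \Sigma_y=B(y,2\delta(y))\cap\partial\Omega.$$
For scalar or vector $w\in L^2_{\rm loc}(\Omega)$ and $x\in\partial\Omega$ put
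$$\widetilde w(y)=\frac{\|w\|_{L^2(Q_y)}}{|Q_y|^{1/2}},\qquad Nw(x)=\sup_{y:\,x\in\Sigma_y}\widetilde w(y),\qquad \mathcal Cw(x)=\sup_{r>0}r^{-d}\int_{B(x,r)\cap\Omega}\widetilde w.$$
For a ball $B$ of radius $r$, let $\langle w\rangle_B=r^{-n}\int_{B\cap\Omega}|w|$. A *boundary ball* is a ball centred on $\partial\Omega$.

We consider the following properties. A star refers to $L^*$.

- $(\mathrm R_p)$: $\|N(\nabla u)\|_p\lesssim\|f\|_p$ for $u=S(0,0,f)$.
- $(\mathrm{PRR}_p)$: $\|N(\nabla u)\|_p\lesssim\|\mathcal Ch\|_p+\|\mathcal C(H/\delta)\|_p$ for $u=S(h,H,0)$. The case $H=0$ is $(\mathrm{PRR}^0_p)$, and the case $h=0$ is $(\mathrm{wPRR}_p)$.
- $(\mathrm{PR}^*_p)$: $\|Nv_F\|_p\lesssim\|\mathcal CF\|_p$.
- $(\mathrm{wPR}^*_p)$: $\|N(\delta\nabla v_F)\|_p\lesssim\|\mathcal CF\|_p$.
- $(\mathrm D^*_p)$: $\|Nw\|_p\lesssim\|f\|_p$ when $L^*w=0$ with Dirichlet data $f\in C(\partial\Omega)$.
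- $(\mathrm{Loc}_p)$: $\|N(\nabla u\,1_B)\|_p\lesssim r^{d/p}\langle U\rangle_{2B}$ for every boundary ball $B$ of radius $r<\operatorname{diam}\Omega$ and every solution $u$ in $2B$.

These are the definitions of [FYY], whose functional $\widetilde{\mathcal C}_1(\delta F)$ is pointwise comparable to $\mathcal CF$.

**Theorem.** *Let $1<p<\infty$.*

1. $(\mathrm{PR}^*_{p'})\Leftrightarrow(\mathrm{PRR}_p)\Leftrightarrow(\mathrm{PRR}^0_p)$, *and* $(\mathrm{wPR}^*_{p'})\Leftrightarrow(\mathrm{wPRR}_p)$.
2. $(\mathrm{PRR}_p)\Rightarrow(\mathrm R_p)$.
3. $(\mathrm R_p)$ *and* $(\mathrm D^*_{p'})$ *imply* $(\mathrm{PRR}_p)$.
4. $(\mathrm{PR}^*_p)\Rightarrow(\mathrm{PR}^*_q)$ *for* $p\le q<\infty$.
5. $(\mathrm R_p)$ *and* $(\mathrm{Loc}_p)$ *imply* $(\mathrm R_q)$ *for* $p\le q<p+\varepsilon$.
6. $(\mathrm{Loc}_p)\Rightarrow(\mathrm{Loc}_q)$ *for* $1\le q<p+\varepsilon$.
7. *If $\alpha$ is bounded, then* $(\mathrm{PR}^*_{p'})\Rightarrow(\mathrm{Loc}_p)$.
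8. $(\mathrm{Loc}_p)\Rightarrow(\mathrm{wPR}^*_{p'})$.

Here $\varepsilon>0$ and all constants depend only on $\Omega$, $L$, $\alpha$, the exponents, and the constants in the hypotheses.

Part 1 is Theorem 1.12 of [FYY], parts 2–5 are its Theorem 1.17, and parts 6–8 are its Theorem 1.15. Their hypothesis for part 7, namely $\|\alpha\|_{L^p(B\cap\partial\Omega)}\lesssim r^{d/p}$ for all boundary balls, is equivalent to $\alpha\in L^\infty$ by Lebesgue differentiation.

Their Corollary 1.19 follows by combining the parts: for bounded $\alpha$, $(\mathrm R_p)$ and $(\mathrm D^*_{p'})$ imply $(\mathrm R_q)$ for $1<q<p+\varepsilon$. Their application to Lipschitz domains consists of inserting known results for the Laplacian into parts 1–3.

### Previous proofs

The proof in [FYY] is the only one I know. It adapts the Neumann theory of Feneuil and Li [FL], which builds on Kenig and Pipher [KP] and on the Dirichlet theory of Mourgoglou, Poggi and Tolsa [MPT]. The Dirichlet theorem of [MPT] is proved through elliptic measure and Green function estimates, as is its recent extension by Mandô [Ma].

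### What is new

- **Part 3** was obtained from [MPT, Theorem 1.22], the Varopoulos extensions of [MZ], and the Robin Green function. We replace all three by one pointwise inequality, proved with a single test function (Lemma 3).
- **Parts 4–6** used two good-$\lambda$ arguments, a quoted form of Gehring's lemma, and Green function bounds. We deduce all three parts from one level-set estimate, proved in full (Lemma 4).
- **Part 8** used a Green representation, pointwise kernel bounds, a three-region decomposition and area functions, and required $n\ge3$. We use an energy estimate on dyadic annuli, which works for every $n\ge2$.

Parts 1, 2 and 7 rest on the same duality and cutoff ideas as in [FL, FYY]. Parts 1 and 2 are read off from one identity. The tent space facts that we need are proved below, and no result of [FYY], [FL] or [MPT] is used.

## 2. Preliminaries

Solid integrals and suprema over a set $E\subset\mathbb R^n$ are taken over $E\cap\Omega$. Radii of boundary balls are at most a fixed multiple of $\operatorname{diam}\Omega$, and *small* means below a fixed threshold. Unless stated otherwise, $B$ has radius $r$ and $\Delta=B\cap\partial\Omega$. A *cutoff at scale $r$* is a smooth function $\zeta$ with $0\le\zeta\le1$ and $|\nabla\zeta|\lesssim1/r$.

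Let $M$ be the uncentred maximal operator on $\partial\Omega$, and $M_pg=(M|g|^p)^{1/p}$. For a boundary ball $B$ put
$$m_B(w)=\inf_\Delta M(Nw).$$
This number does not increase when $B$ is enlarged.

### Classical facts

We use the maximal theorem, Vitali's covering lemma, interior elliptic theory [GT, Chapter 8], and the following four facts.

**(S) Sobolev inequalities** [J; Mz, §1.4]. $\Omega$ is a Sobolev extension domain. Thus $C_c^\infty(\mathbb R^n)$ is dense in $W$, and $W\subset L^\tau(\Omega)$ if $n/\tau>n/2-1$. The trace maps $W^{1,t}(\Omega)$ to $L^\tau(\sigma)$ if $1\le t<n$ and $d/\tau=n/t-1$. It equals, $\sigma$-a.e., the limit of the means over $B(x,r)\cap\Omega$.

**(P) Poincaré inequalities** (see [HK], with (S) for the trace). There is $K_0\ge1$ such that, if $B$ is a boundary ball and $c$ is the mean of $w$ on $B\cap\Omega$, then
$$\|w-c\|_{L^t(B)}\lesssim r\|\nabla w\|_{L^t(K_0B)}\quad(t=1,2),\qquad\int_\Delta|w-c|\,d\sigma\lesssim\|\nabla w\|_{L^1(K_0B)}.$$

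**(M) Caccioppoli's and Moser's estimates.** If $B$ is centred in $\overline\Omega$ and $u$ is a solution in $2B$, then
$$\sup_B|u|+r^{1-n/2}\|\nabla u\|_{L^2(B)}\lesssim\langle u\rangle_{2B}.$$
This includes the Neumann case $\alpha=0$; see [DDEMM, §3]. The usual test functions have the sign of $u$, so the Robin term is simply dropped.

**(H) Hölder continuity for the Neumann problem** [DDEMM, §3; HS]. There is $\kappa_0>0$ such that, if $u$ is a solution with $\alpha=0$ in a boundary ball $B$, then $\operatorname{osc}_{\theta B}u\lesssim\theta^{\kappa_0}\operatorname{osc}_Bu$ for $0<\theta<1$.

### The functionals $N$ and $\mathcal C$

**Lemma 1.** *Let $B=B(x_0,r)$ be a boundary ball and $1<p<\infty$.*

(a) $\langle w\rangle_B\lesssim m_B(w)\lesssim r^{-d/p}\|Nw\|_p$. *If $w\in W$, its trace satisfies $\|w\|_p\lesssim\|Nw\|_p$.*

(b) $N(w1_B)=0$ *off $4\Delta$, and $Nw\le N(w1_{4B})+Cm_B(w)$ on $\Delta$.*

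(c) *If $x\in\Sigma_y$, then* $\delta(y)^{-n/2}\|w\|_{L^2(2Q_y)}\lesssim\min\{M(Nw)(x),\ \mathcal Cw(x)/\delta(y)\}$.

(d) $\|\mathcal C(w1_B)\|_p\lesssim r^{d/p}\inf_\Delta M_p(\mathcal Cw)$.

*Proof.* We have $\sigma(\Sigma_y)\approx\delta(y)^d$, and $\widetilde w(y)\le Nw$ on $\Sigma_y$. If $y\in B$, then $\Sigma_y\subset3\Delta$. By Fubini,
$$\int_B\widetilde w\lesssim\int_{3\Delta}Nw(x)\int_B\frac{dy}{|x-y|^d}\,d\sigma(x)\lesssim r^nm_B(w).\tag{2.1}$$
Fubini also gives
$$\int_\Omega|g|\approx\int_\Omega\Big(|Q_y|^{-1}\int_{Q_y}|g|\Big)dy.\tag{2.2}$$
Moreover, $Q_y$ meets $B$ only if $y\in\frac43B$. These facts and the maximal theorem give the first claims in (a) and (b). Letting $r\to0$ gives $|w|\lesssim M(Nw)$ a.e. on $\partial\Omega$, which completes (a).

To finish (b), let $x\in\Delta\cap\Sigma_y$. If $\delta(y)\le r$, then $Q_y\subset4B$. Otherwise $\Sigma_y\cup\Delta\subset B(x_0,5\delta(y))$, so $\widetilde w(y)\lesssim m_B(w)$.

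For (c), cover $2Q_y$ by boundedly many balls $B'$ of radius $\delta(y)/40$ centred in $2Q_y$. Then $B'\subset Q_z$ for every $z\in B'$. So the left side is at most $C\delta(y)^{-n}\int_{B(x,3\delta(y))}\widetilde w$. Use (2.1) and the definition of $\mathcal C$.

For (d), use $\mathcal C(w1_B)\le\mathcal Cw$ on $4\Delta$. Off $4\Delta$,
$$\mathcal C(w1_B)(x)\lesssim|x-x_0|^{-d}\int_{2B}\widetilde w\lesssim\Big(\frac r{|x-x_0|}\Big)^d\inf_\Delta\mathcal Cw.$$
Take $L^p$ norms. ∎

The next lemma is the Carleson duality of [CMS, HR, MPT].

**Lemma 2.** *For $1<p<\infty$ and $w\in L^2_{\rm loc}(\Omega)$,*
$$\|Nw\|_p\approx\sup\Big\{\Big|\int_\Omega w\cdot F\Big|:\ F\in L_c^\infty(\Omega),\ \|\mathcal CF\|_{p'}\le1\Big\}.$$

*Proof.* By Vitali's lemma, $\{\widetilde w>\lambda\}$ is covered by balls $B(y_j,10\delta(y_j))$ for which the sets $\Sigma_{y_j}$ are disjoint and lie in $\{Nw>\lambda\}$. The integral of $\widetilde F$ over the $j$th ball is at most $C\int_{\Sigma_{y_j}}\mathcal CF\,d\sigma$. Sum in $j$, integrate in $\lambda$, and use (2.2):
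$$\int|w||F|\lesssim\int\widetilde w\,\widetilde F\lesssim\int Nw\;\mathcal CF\,d\sigma.$$
This bounds the supremum by $C\|Nw\|_p$.

For the converse we construct a test function $F$ that vanishes wherever $w$ does. By monotone convergence we may therefore assume $w\in L_c^\infty$. We may also replace $Nw$ by the maximum over finitely many points $y_i$. This maximum has the form $G=\sum_i\widetilde w(y_i)1_{G_i}$, with disjoint $G_i\subset\Sigma_{y_i}$ and $\widetilde w(y_i)>0$. Given $0\le g\in L^{p'}(\sigma)$, put
$$F=\sum_ie_i\int_{G_i}g\,d\sigma,\qquad e_i=\frac{w1_{Q_{y_i}}}{|Q_{y_i}|\,\widetilde w(y_i)}.$$
Then $\int w\cdot F=\int Gg\,d\sigma$. Each $\widetilde e_i$ is supported in $3Q_{y_i}$ and has integral at most $C$. If a boundary ball $B(x,t)$ meets $3Q_{y_i}$, then $G_i\subset B(x,12t)$. Hence $\mathcal CF\lesssim Mg$, and duality in $L^p(\sigma)$ finishes the proof. ∎

## 3. One identity: parts 1 and 2

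For $u=S(h,H,f)$ and $v=v_F$, computing $\mathfrak a(u,v)$ in two ways gives
$$\int F\cdot\nabla u=\int hv+\int\frac H\delta\cdot\delta\nabla v+\int fv\,d\sigma.\tag{3.1}$$
Keep one of $h,H,f$ at a time and apply Lemma 2.

- Both $(\mathrm{PRR}^0_p)$ and $(\mathrm{PR}^*_{p'})$ say that the first term on the right is $O(\|\mathcal Ch\|_p\|\mathcal CF\|_{p'})$.
- Both $(\mathrm{wPRR}_p)$ and $(\mathrm{wPR}^*_{p'})$ say that the second is $O(\|\mathcal C(H/\delta)\|_p\|\mathcal CF\|_{p'})$.
- $(\mathrm R_p)$ says that the third is $O(\|f\|_p\|\mathcal CF\|_{p'})$.

The last statement is a trace estimate:
$$(\mathrm R_p)\iff\|v_F\|_{p'}\lesssim\|\mathcal CF\|_{p'}\ \text{ for all }F.\tag{3.2}$$

The interior Caccioppoli inequality and Lemma 1(c) give $N(\delta\nabla v)\lesssim M(Nv)+\mathcal CF$. So $(\mathrm{PR}^*_{p'})$ implies $(\mathrm{wPR}^*_{p'})$. Since $(\mathrm{PRR}_p)$ is the conjunction of $(\mathrm{PRR}^0_p)$ and $(\mathrm{wPRR}_p)$, part 1 follows. By Lemma 1(a), $(\mathrm{PR}^*_{p'})$ also implies the estimate in (3.2). This is part 2. ∎

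## 4. One test function: part 3

Let $0\le h\in L_c^\infty(\Omega)$, and let $u\in W_0^{1,2}(\Omega)$ solve $Lu=h$. Then $u\ge0$. Define
$$\ell(\phi)=\int h\phi-\int A\nabla u\cdot\nabla\phi\qquad(\phi\in W).$$

**Lemma 3.** *Suppose that $\mu\in L^1(\sigma)$ and $\ell(\phi)=\int\mu\phi\,d\sigma$ for all bounded $\phi\in W$. Then*
$$N(\nabla u)\lesssim M\mu+\mathcal Ch\quad\text{on }\partial\Omega.$$

*Proof.* Let $x\in\Sigma_y$, $r=\delta(y)$ and $B=B(x,3r)$. Take any $k>rM\mu(x)$, and put $z=\log(1+u/k)$. Let $\zeta$ be a cutoff at scale $r$, equal to $1$ on $K_0B$ and supported in $2K_0B$. Moser's test function $\phi=\zeta^2/(u+k)$ [Mo] has trace $\zeta^2/k$. As $h\ge0$,
$$\int\zeta^2A\nabla z\cdot\nabla z\le2\int\zeta A\nabla z\cdot\nabla\zeta+\frac1k\int|\mu|\zeta^2\,d\sigma.$$
Hence $\int_{K_0B}|\nabla z|^2\lesssim r^{n-2}$. Since $z$ has zero trace, (P) gives $\langle z\rangle_B\lesssim1$. In particular $\inf_{Q_y}u\lesssim k$.

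Let $u_0$ solve $Lu_0=0$ in $2Q_y$ with $u-u_0\in W_0^{1,2}(2Q_y)$. The maximum principle gives $0\le u_0\le u$. By Harnack's and Caccioppoli's inequalities, $r^{-n/2}\|\nabla u_0\|_{L^2(Q_y)}\lesssim k/r$. By the energy estimate and Lemma 1(c),
$$r^{-n/2}\|\nabla(u-u_0)\|_{L^2(2Q_y)}\lesssim r^{1-n/2}\|h\|_{L^2(2Q_y)}\lesssim\mathcal Ch(x).$$
Add these bounds and let $k\downarrow rM\mu(x)$. ∎

**Proof of part 3.** For $\phi\in C_c^\infty(\mathbb R^n)$, let $w$ solve $L^*w=0$ with $w-\phi\in W_0^{1,2}(\Omega)$. Then $\ell(\phi)=\ell(w)=\int hw$. Lemma 2 and $(\mathrm D^*_{p'})$ give $|\ell(\phi)|\lesssim\|\mathcal Ch\|_p\|\phi\|_{p'}$. Thus $\ell(\phi)=\int\mu\phi\,d\sigma$ for some $\mu$ with $\|\mu\|_p\lesssim\|\mathcal Ch\|_p$. This formula extends to bounded $\phi\in W$ by uniformly bounded smooth approximation. Lemma 3 now gives $\|N(\nabla u)\|_p\lesssim\|\mathcal Ch\|_p$.

The function $v=v_F$ is bounded, by (M) near $\partial\Omega$ and by interior regularity elsewhere. Since $u$ has zero trace, $\int A\nabla u\cdot\nabla v=\int F\cdot\nabla u$. Taking $\phi=v$, we obtain
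$$\int hv=\int F\cdot\nabla u+\int\mu v\,d\sigma.$$
By Lemma 2 and (3.2), the right side is $O(\|\mathcal Ch\|_p\|\mathcal CF\|_{p'})$. Splitting a general $h$ into its positive and negative parts gives $(\mathrm{PR}^*_{p'})$, and hence $(\mathrm{PRR}_p)$. ∎

## 5. One extrapolation lemma: parts 4–6

For $b=1$ the next lemma is a form of Gehring's lemma [Ge; Gi, Chapter V], and we follow the classical proof. The point is that the same computation reaches every exponent when $b=0$. In the applications we split the data into near and far parts, as in [CP, Sh].

**Lemma 4.** *Let $1<p<\infty$, $b\in\{0,1\}$, $K\ge1$, $Nw\in L^p(\sigma)$ and $\psi\ge0$. Suppose that every small boundary ball satisfies*
$$\big\|\big(N(w1_B)-Km_B(w)\big)_+\big\|_{L^p(\Delta)}\le Kr^{d/p}\big(\inf_\Delta\psi+b\,m_B(w)\big).\tag{5.1}$$
*Then $\|Nw\|_q\lesssim\|Nw\|_p+\|\psi\|_q$. This holds for all $q\in(p,\infty)$ if $b=0$, and for $p<q<p+\varepsilon$ if $b=1$. Neither $\varepsilon$ nor the constant depends on $w$ or $\psi$.*

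*Proof.* Put $g=Nw$ and $O_\lambda=\{Mg>\lambda\}$. The weak type inequality gives
$$\sigma(O_\lambda)\lesssim\lambda^{-1}\int_{\{g>\lambda/2\}}g\,d\sigma.\tag{5.2}$$
Let $\lambda>\lambda_0=C\|g\|_p$, with $C$ large. Apply Vitali's lemma to the balls $B(x,\operatorname{dist}(x,\partial\Omega\setminus O_\lambda))$, $x\in O_\lambda$. We get disjoint balls $B_j$ with $\Delta_j\subset O_\lambda\subset\bigcup_j5\Delta_j$ and $m_{5B_j}(w)\le\lambda$. By (5.2), the balls $20B_j$ are small.

Lemma 1(b) gives $g\le N(w1_{20B_j})+C\lambda$ on $5\Delta_j$, while $g\le\lambda$ a.e. off $O_\lambda$. Apply (5.1) to each $20B_j$ and sum. For a large constant $K_1$, this yields
$$\int_{\{g>K_1\lambda\}}g^p\,d\sigma\lesssim\int_{O_\lambda}(\psi^p+b\lambda^p)\,d\sigma.$$

Put $e=q-p$ and $G=\min(Mg,\Lambda)$, where $\Lambda<\infty$. Multiply by $e\lambda^{e-1}$ and integrate over $0<\lambda<\Lambda$, bounding the left side by $\|g\|_p^p$ when $\lambda\le\lambda_0$. We obtain
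$$I:=\int g^p\min(g/K_1,\Lambda)^e\,d\sigma\lesssim\lambda_0^e\|g\|_p^p+\int\psi^pG^e\,d\sigma+be\int G^q\,d\sigma.$$
Integrating (5.2) against $q\lambda^{q-1}$ gives $\int G^q\lesssim\int g\min(2g,\Lambda)^{q-1}\lesssim I$. Therefore
$$\|G\|_q^q\le C_q\big(\|g\|_p^q+\|\psi\|_q^p\|G\|_q^e+be\|G\|_q^q\big),$$
where $C_q$ stays bounded as $q\downarrow p$. The last term vanishes if $b=0$, and can be absorbed if $e$ is small. Apply Young's inequality and let $\Lambda\to\infty$. ∎

**Proof of part 4.** Let $v=v_F$. Given $B$, put $v_1=v_{F1_{2B}}$. Then $v-v_1$ is an adjoint solution in $2B$. By (M) and Lemma 1(a),
$$N(v1_B)\le Nv_1+\sup_B|v-v_1|\le Cm_B(v)+Nv_1+Cr^{-d/p}\|Nv_1\|_p.$$
By $(\mathrm{PR}^*_p)$ and Lemma 1(d), $\|Nv_1\|_p\lesssim r^{d/p}\inf_\Delta M_p(\mathcal CF)$. So Lemma 4 applies with $b=0$ and $\psi=M_p(\mathcal CF)$. It gives $\|Nv\|_q\lesssim\|\mathcal CF\|_q$ for all $q>p$. ∎

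**Proof of part 5.** We first show that $u=S(0,0,f)$ satisfies, for every boundary ball,
$$\langle U\rangle_B\lesssim m_B(\nabla u)+\|f\|_1.\tag{5.3}$$
Let $c$ be the mean of $u$ on $\Omega$. Apply (P) and Lemma 1(a) to $B,2B,4B,\dots$, until the ball contains $\Omega$. The radii have bounded sum, so
$$\langle u-c\rangle_B+\|u-c\|_1\lesssim m_B(\nabla u).$$
Testing the equation with $u/\sqrt{u^2+\epsilon}$ and letting $\epsilon\to0$ gives $\int\alpha|u|\,d\sigma\le\|f\|_1$. Hence $|c|\int\min(\alpha,1)\,d\sigma\le\|f\|_1+\|u-c\|_1$, and (5.3) follows.

Given $B$, let $\zeta$ be a cutoff equal to $1$ on $2B$ and supported in $3B$. Put $u_1=S(0,0,\zeta f)$. Apply $(\mathrm{Loc}_p)$ to $u-u_1$, and (5.3) to both $u$ and $u_1$. With Lemma 1(a), this gives
$$\|N(\nabla u\,1_B)\|_p\lesssim\|N(\nabla u_1)\|_p+r^{d/p}\big(m_B(\nabla u)+\|f\|_1\big).$$
By $(\mathrm R_p)$, the right side is at most $Cr^{d/p}(\inf_\Delta M_pf+m_B(\nabla u))$. Apply Lemma 4 with $w=\nabla u$, $b=1$ and $\psi=M_pf$. ∎

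For the remaining parts we need $(\mathrm{Loc}_p)$ on sets other than balls. Write $E^t$ for the open $t$-neighbourhood of $E$.

**Lemma 5.** *Fix $K\ge2$. Suppose that $\|N(\nabla u\,1_B)\|_p\lesssim r^{d/p}\langle U\rangle_{KB}$ for all small boundary balls $B$ and all solutions $u$ in $KB$. Let $E\subset\Omega$ be a measurable subset of a boundary ball of radius $R$, let $0<t\le R$, and let $u$ be a solution in $E^t$. Then*
$$\|N(U1_E)\|_p\lesssim R^{d/p}\,t^{-n}\int_{E^t}U.$$
*In particular, $(\mathrm{Loc}_p)$ holds.*

*Proof.* Let $\tau=ct$ with $c$ small. Cover $E$ by balls $B_j=B(y_j,\tau)$ with $\tau$-separated centres $y_j\in E$. The balls $B(y_j,t)$ have bounded overlap, so it suffices to show
$$\|N(U1_{E\cap B_j})\|_p\lesssim R^{d/p}\langle U\rangle_{B(y_j,t)}.$$
If $\delta(y_j)<2\tau$, then $B_j$ lies in a boundary ball of radius $3\tau$. On that ball use the hypothesis for $\nabla u$, and (M) with Lemma 1(b) for $u$.

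If $\delta(y_j)\ge2\tau$, every $Q_y$ that meets $B_j$ has radius $\gtrsim\tau$. Hence
$$N(U1_{B_j})\lesssim\tau^{-n/2}\|U\|_{L^2(B_j)}\lesssim\langle U\rangle_{2B_j}.$$
The last step uses (M), for $u$ and for $u$ minus its mean, and Poincaré's inequality in $2B_j\subset\Omega$. Finally, $N(U1_{E\cap B_j})$ is supported in a set of measure $\lesssim R^d$, by Lemma 1(b). ∎

**Proof of part 6.** For $q\le p$, use Hölder's inequality and Lemma 1(b). For $q>p$, let $u$ be a solution in $2B_0$, where $B_0=B(x_0,R)$ is a boundary ball. Put
$$a=\langle U\rangle_{2B_0},\qquad\rho(y)=\big(2-|y-x_0|/R\big)_+,\qquad w=\rho^{n+1}U,\qquad\psi=aM_p(1_{B_0\cap\partial\Omega}).$$
We check (5.1), with $b=1$, for $B=B(x,r)$. We may assume that $B$ meets $2B_0$.

If $\rho(x)\ge4r/R$, then $\rho\approx\rho(x)$ on $2B\subset2B_0$. Lemma 5 gives $\|N(w1_B)\|_p\lesssim r^{d/p}\langle w\rangle_{2B}\lesssim r^{d/p}m_B(w)$.

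Otherwise $\rho<5r/R$ on $B$. Apply Lemma 5 to each nonempty layer $\Omega\cap B\cap\{2^{-k}<\rho\le2^{1-k}\}$, $k\ge0$, with $t=2^{-k}R/5<r$. This gives
$$\|N(w1_B)\|_p\lesssim\sum_{k\ge0}2^{-k(n+1)}\,r^{d/p}\,2^{kn}a\lesssim r^{d/p}a.$$
The same computation for $B=2B_0$ gives $\|Nw\|_p\lesssim R^{d/p}a$. Thus $\|N(w1_B)\|_p\lesssim\min(r,R)^{d/p}a$. This is at most $Cr^{d/p}\inf_\Delta\psi$, because $B$ meets $2B_0$.

Since $\rho\ge1$ on $B_0$ and $R\lesssim1$, Lemma 4 yields
$$\|N(\nabla u\,1_{B_0})\|_q\le\|Nw\|_q\lesssim(R^{d/p}+R^{d/q})a\lesssim R^{d/q}a$$
for $p<q<p+\varepsilon$. ∎

## 6. Localization: parts 7 and 8

We first transfer (H) to the Robin condition by Campanato's comparison method.

**Lemma 6.** *There are $\kappa,\theta_0\in(0,1)$ with the following property. Let $x\in\partial\Omega$ and $D_r=B(x,r)$. Let $u$ be a solution or adjoint solution in $D_R$, and put $\Phi(r)=r^{1-n/2}\|\nabla u\|_{L^2(D_r)}$.*

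(i) *If $\alpha$ is bounded and $R$ is small, then $\Phi(\theta_0R)\lesssim R\langle U\rangle_{D_R}$.*

(ii) *If $u\in W$, then $\Phi(r)\lesssim(r/R)^\kappa R^{1-n/2}\|u\|_W$ for $0<r\le R$.*

*Proof.* By symmetry we treat solutions. We may assume that $R$ is small in (ii) as well. Let $r\le R/2$, and let $W_r$ be the closure of $C_c^\infty(D_r)$ in $W$. By Hölder's inequality and (S), with $n/t=n-d/s$ for the trace,
$$\|\phi\|_W\lesssim\|\nabla\phi\|_{L^2},\qquad\|\phi\|_{s'}\lesssim r^{n/2-d/s}\|\nabla\phi\|_{L^2}\qquad(\phi\in W_r).$$
So there is $z\in W_r$ with $\int A\nabla z\cdot\nabla\phi=-\int\alpha u\phi\,d\sigma$ for all $\phi\in W_r$. Put $\eta=1-d/s>0$. Taking $\phi=z$ and using (M), we get
$$r^{1-n/2}\|\nabla z\|_{L^2}\lesssim r^\eta\|\alpha1_{D_r}\|_s\langle u\rangle_{D_R}.$$

The function $u_0=u-z$ is a Neumann solution in $D_r$, and so is $u_0$ minus any constant. For $\theta\le1/(4K_0)$, the estimates (M), (H) and (P) give
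$$(\theta r)^{1-n/2}\|\nabla u_0\|_{L^2(D_{\theta r})}\lesssim\operatorname*{osc}_{D_{2\theta r}}u_0\lesssim\theta^{\kappa_0}\operatorname*{osc}_{D_{r/(2K_0)}}u_0\lesssim\theta^{\kappa_0}r\langle\nabla u_0\rangle_{D_r}.$$
Therefore
$$\Phi(\theta r)\le C\theta^{\kappa_0}r\langle\nabla u\rangle_{D_r}+C_\theta\,r^\eta\|\alpha1_{D_r}\|_s\langle u\rangle_{D_R}.\tag{6.1}$$
For bounded $\alpha$ we have $r^\eta\|\alpha1_{D_r}\|_s\lesssim r$. Taking $r=R/2$ proves (i), with $\theta_0=1/(8K_0)$.

For (ii), note that $r\langle\nabla u\rangle_{D_r}\lesssim\Phi(r)$. Also $R^\eta\langle u\rangle_{D_R}\lesssim R^{1-n/2}\|u\|_W$, by (S) with $n/\tau=n/2-d/s$. Fix $0<\kappa<\min(\kappa_0,\eta)$, and let $\Psi(r)$ be the ratio of the left side of (ii) to its right side. For a small fixed $\theta$, (6.1) gives $\Psi(\theta r)\le\frac12\Psi(r)+C$. Since $\Psi\lesssim1$ on $[\theta R/2,R]$, iteration proves (ii). ∎

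**Proof of part 7.** We check the hypothesis of Lemma 5 with $K=3K_0/\theta_0$. Let $B$ be small and let $u$ be a solution in $KB$. Put $a=\langle U\rangle_{KB}$, and let $c$ be the mean of $u$ on $3B\cap\Omega$. Then $|c|\lesssim a$. By (P) and Lemma 6(i),
$$\|u-c\|_{L^2(3B)}\lesssim r^{1+n/2}a.$$

Let $F\in L_c^\infty(\Omega)$ vanish off $B$, with $\|\mathcal CF\|_{p'}\le1$, and let $v=v_F$. Take a cutoff $\zeta$ at scale $r$, equal to $1$ on $2B$ and supported in $3B$. Subtracting $\mathfrak a(u,\zeta v)=0$ from $\mathfrak a((u-c)\zeta,v)$ gives
$$\int F\cdot\nabla u=\int(u-c)A\nabla\zeta\cdot\nabla v-\int vA\nabla u\cdot\nabla\zeta-c\int\alpha\zeta v\,d\sigma.\tag{6.2}$$

By $(\mathrm{PR}^*_{p'})$ and Lemma 1(a), $\|v\|_{p'}\lesssim1$ and $\langle v\rangle_{4B}\lesssim r^{-d/p'}$. Also $v$ is an adjoint solution off $\overline B$. Applying (M) on balls of radius $r/2$ gives
$$\sup_{3B\setminus2B}|v|+r^{1-n/2}\|\nabla v\|_{L^2(3B\setminus2B)}\lesssim r^{-d/p'}.$$
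Since $\|\alpha\zeta\|_p\lesssim r^{d/p}$, each term on the right of (6.2) is $O(r^{d/p}a)$. Lemma 2 gives $\|N(\nabla u\,1_B)\|_p\lesssim r^{d/p}a$, as required. ∎

**Proof of part 8.** By part 6, $(\mathrm{Loc}_q)$ holds for some $q>p$. Since $q'<p'$, it suffices to prove
$$N(\delta\nabla v_F)\lesssim M_{q'}(\mathcal CF).\tag{6.3}$$
Let $x\in\Sigma_y$, $r=\delta(y)$ and $D_R=B(x,R)$. Let $H$ be bounded and vanish off $Q_y$, with $\|H\|_{L^2}\le r^{1-n/2}$. Put $u=S(0,H,0)$, so that $\|u\|_W\lesssim r^{1-n/2}$.

*Energy decay.* For $R\ge3r$, let $X=\big(\int_{\Omega\setminus D_R}(u^2+|\nabla u|^2)\big)^{1/2}$. Define $w\in W$ by
$$\mathfrak a(\phi,w)=\int_{\Omega\setminus D_R}(u\phi+\nabla u\cdot\nabla\phi)\qquad(\phi\in W).$$
Then $\|w\|_W\lesssim X$, and $w$ is an adjoint solution in $D_R$. Since $X^2=\mathfrak a(u,w)=\int H\cdot\nabla w$ and $Q_y\subset D_{3r}$, Lemma 6(ii) gives
$$X\lesssim(r/R)^\kappa R^{1-n/2}.\tag{6.4}$$

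*Summation over annuli.* Let $R_k=2^kr$. Put $E_3=\Omega\cap D_{R_3}$ and $E_k=\Omega\cap D_{R_k}\setminus D_{R_{k-1}}$ for $k\ge4$, omitting empty sets. We claim that
$$\|N(\nabla u\,1_{E_k})\|_q\lesssim2^{-k\kappa}R_k^{-d/q'}.$$
For $k\ge4$, use Lemma 5 with $t=R_k/4$, the Cauchy–Schwarz inequality, and (6.4) with $R=R_k/4$. For $E_3\setminus2Q_y$, use Lemma 5 with $t=r/4$ and the bound on $\|u\|_W$. For the remaining piece, use $N(\nabla u\,1_{2Q_y})\lesssim r^{-n/2}\|u\|_W\lesssim r^{-d}$ and Lemma 1(b).

Now (3.1), Lemma 2 and Lemma 1(d) give
$$\Big|\int H\cdot\nabla v_F\Big|=\Big|\int F\cdot\nabla u\Big|\lesssim\sum_k2^{-k\kappa}R_k^{-d/q'}\|\mathcal C(F1_{D_{R_k}})\|_{q'}\lesssim M_{q'}(\mathcal CF)(x).$$
The supremum of the left side over $H$ is $r^{1-n/2}\|\nabla v_F\|_{L^2(Q_y)}$. Taking the supremum over $y$ proves (6.3), and completes the proof of the Theorem. ∎
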